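\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WO}[1]{W\MO_{#1,\Q}}
\newcommand{\WI}[1]{WI_{#1,\Q}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Pic}{Pic}

\title{A Witt Ambro--Fujino vanishing theorem for threefolds}
\author{Claude}
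\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45; Secondary 14E30, 14F17}
\keywords{Witt vectors, log canonical centres, vanishing theorems, rational points}

\begin{document}

\begin{abstract}
We prove a vanishing theorem of Ambro--Fujino type for the Witt vector cohomology of threefolds over perfect fields of any positive characteristic. It shows that the non-klt locus in the Witt Nadel vanishing theorem of Nakamura and Tanaka can be replaced by the union of the non-lc locus with any set of lc centres, and that no bigness is needed over the image of the non-lc locus. In particular, the number of rational points on a log canonical Fano threefold over $\mathbb F_q$ is congruent to $1$ modulo $q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a complex projective log pair with $-(K_X+\Delta)$ ample. Then two vanishing theorems apply for $i>0$.
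\begin{enumerate}
\item[$(1)_0$] (Nadel) $H^i(X,\mathcal J(X,\Delta))=0$. The multiplier ideal $\mathcal J(X,\Delta)$ cuts out the non-klt locus $\Nklt(X,\Delta)$.
\item[$(2)_0$] (Ambro \cite{Amb03}, Fujino \cite{Fuj11}) $H^i(X,I_V)=0$ if $V$ is the union of the non-lc locus $\Nlc(X,\Delta)$ and any set of lc centres, with a suitable scheme structure.
\end{enumerate}
The first statement only compares $X$ with its non-klt locus. The second also controls that locus, and gives $H^i(X,\MO_X)=0$ when $(X,\Delta)$ is log canonical.

In characteristic $p>0$ one looks for analogues with Witt vector coefficients. Esnault \cite{Esn03} treated smooth Fano varieties, and Gongyo, Nakamura and Tanaka \cite{GNT} treated klt Fano threefolds for $p>5$. For a three-dimensional log pair $(X,\Delta)$ over a perfect field of characteristic $p>5$ and for $i>0$, the following hold.
\begin{enumerate}
\item[$(1)_p$] (Nakamura--Tanaka \cite[Theorem 1.1]{NT}) If $f:X\to Z$ is projective and $-(K_X+\Delta)$ is $f$-nef and $f$-big, then $R^if_*\WI{\Nklt(X,\Delta)}=0$.
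\item[$(2)_p$] (Nakamura \cite[Theorem 4.13]{Nak}) If $X$ is projective and $\Q$-factorial, $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is ample, then $H^i(X,\WO{X})=0$.
\end{enumerate}

Our main theorem contains both statements and the full analogue of $(2)_0$. It holds for every $p$, and over $f(\Nlc(X,\Delta))$ it requires only nefness. An \emph{lc stratum} is an lc centre or $X$ itself.

\begin{thm}[$=$ Theorem \ref{t-main}]\label{intro-main}
Let $k$ be a perfect field of characteristic $p>0$. Let $(X,\Delta)$ be a three-dimensional log pair over $k$, and let $f:X\to Z$ be a projective morphism to a quasi-projective $k$-scheme with $f_*\MO_X=\MO_Z$. Let $V$ be the union of $\Nlc(X,\Delta)$ and a possibly empty set of lc centres. Assume that
\begin{enumerate}
\item[(a)] $-(K_X+\Delta)$ is $f$-nef, and
\item[(b)] $-(K_X+\Delta)|_C$ is big over $f(C)$ for every lc stratum $C$ such that $C\not\subset V$ and $f(C)\not\subset f(\Nlc(X,\Delta))$.
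\end{enumerate}
Then $R^if_*\WI{V}=0$ for $i>0$.
\end{thm}

Here are three special cases. The first is $(1)_p$ without the restriction on $p$. The other two go beyond $(1)_p$ and $(2)_p$ also when $p>5$.

\begin{cor}\label{intro-cor}
Let $(X,\Delta)$ be a three-dimensional log pair over a perfect field of characteristic $p>0$.
\begin{enumerate}
\item If $f:X\to Z$ is a projective morphism to a quasi-projective scheme and $-(K_X+\Delta)$ is $f$-nef and $f$-big, then $R^if_*\WI{\Nklt(X,\Delta)}=0$ for $i>0$.
\item If $(X,\Delta)$ is projective and log canonical and $-(K_X+\Delta)$ is ample, then $H^i(V,\WO{V})=0$ for $i>0$ and every union $V$ of lc strata, including $V=X$.
\item If $(X,\Delta)$ is projective and not log canonical and $-(K_X+\Delta)$ is nef, then
\[
H^i(X,\WO{X})\simeq H^i(\Nlc(X,\Delta),\WO{\Nlc(X,\Delta)})\quad\text{for all } i\geq 0.
\]
\end{enumerate}
\end{cor}

Over a finite field the theorem gives a congruence.

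\begin{thm}[$=$ Theorem \ref{t-points}]\label{intro-points}
In the situation of Theorem \ref{intro-main}, let $k$ be finite. Then
\[
\#X(k)-\#V(k)\equiv \#Z(k)-\#f(V)(k) \mod \#k.
\]
\end{thm}

Thus a geometrically connected log canonical Fano threefold has $1$ modulo $\#k$ rational points, and so does each of its lc centres. In the situation of Corollary \ref{intro-cor}(3), the number of rational points on the log canonical locus is divisible by $\#k$.

Remark \ref{r-sharp} gives examples explaining the hypotheses. We expect Theorem \ref{intro-main} to hold in every dimension, but we prove it only for threefolds.

\subsection{Description of the proof}

The proof has three parts.

(A) As in \cite{NT}, we run a minimal model program on a dlt modification. Every extremal ray in this program is positive on a component of the reduced boundary. In Section \ref{s-mmp} we show that such rays can be contracted and flipped in every characteristic, by reducing to the special flips of Hacon and Witaszek \cite{HW}. We avoid $\Q$-factorialisations by using Koll\'ar's generic scaling \cite{Kol21}. Section \ref{s-fano} computes the Witt vector cohomology of the contractions that occur. This proves the theorem for $V=\Nklt(X,\Delta)$ near $f(V)$ (Proposition \ref{p-nklt}).

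(B) We remove lc centres from $V$ one at a time. This rests on Lemma \ref{l-link}, a version of Koll\'ar's linking argument \cite[Theorem 4.40]{Kol13} that allows non-lc points. For $p>5$, connectedness and linking theorems for threefolds are due to Filipazzi and Waldron \cite{FW}.

(C) Over a point outside $f(\Nklt(X,\Delta))$ we create an lc centre and apply (B). This leaves projective klt log Fano threefolds. We handle them by showing that they dominate no non-uniruled curve or surface.

\section{Preliminaries}

\subsection{Notation}

We follow \cite{Kol13} and \cite{NT}. In a \emph{log pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\R$-divisor, and $K_X+\Delta$ is $\R$-Cartier. An \emph{lc centre} is the centre of a divisor of log discrepancy zero, provided that it is not contained in $\Nlc(X,\Delta)$. We obtain $\Delta^{\wedge1}$ from $\Delta$ by lowering all coefficients greater than $1$ to $1$. A \emph{contraction} is a projective morphism $h:X\to T$ of normal quasi-projective varieties with $h_*\MO_X=\MO_T$. We write $X_t$ for a fibre and $S^\nu$ for a normalisation.

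\subsection{Results on Witt vector cohomology}

For a closed subset $V\subset X$, we let $\WI{V}$ be the kernel of $\WO{X}\to\WO{V}$, with the conventions of \cite{CR12,GNT}. We write $\WI{V\subset X}$ if the ambient scheme needs to be named. Let $h:X\to T$ be a proper surjective morphism of separated schemes of finite type over a perfect field.

\begin{enumerate}
\item[(W1)] For a coherent ideal $I$, the sheaf $WI_\Q$ depends only on $\sqrt I$. If $R^ih_*I=0$ for all $i>0$, then $R^ih_*WI_\Q=0$ for all $i>0$ (\cite[Proposition 2.1]{BBE07}, cf.\ \cite[Lemma 2.19]{GNT}).
\item[(W2)] The morphism $h$ has connected fibres if and only if $\WO{T}\simeq h_*\WO{X}$ \cite[Lemma 2.17]{NT}. In this case, if $R^1h_*\WI{V}$ vanishes near $t$, then $V\cap X_t$ is connected.
\item[(W3)] If $h$ is finite, and is a universal homeomorphism outside a closed subset $T_1\subset T$, then $\WI{T_1}\simeq h_*\WI{h^{-1}(T_1)}$. Indeed, a power of Frobenius sends the larger of the two ideals into the smaller.
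\item[(W4)] If the sheaves $R^ih_*\MO_X$ with $i>0$ are supported in a closed subset $T_1$, then $R^ih_*\WI{h^{-1}(T_1)}=0$ for $i>0$ \cite[Proposition 4.6.1]{CR12}.
\item[(W5)] If $h$ is a contraction between varieties with $W\MO$-rational singularities, and its generic fibre is smooth and rationally chain connected, then $Rh_*\WO{X}\simeq\WO{T}$ \cite[Theorem 4.8.1]{CR12}. Moreover, $W\MO$-rationality of normal varieties is invariant under finite universal homeomorphisms \cite{CR12}.
\end{enumerate}

We call $h$ \emph{acyclic} if $Rh_*\WI{h^{-1}(T_1)}\simeq\WI{T_1}$ for every closed $T_1\subset T$, including $T_1=\emptyset$. The next criterion is implicit in the proof of \cite[Proposition 4.9]{NT}.

\begin{lem}\label{l-acyclic}
If $Rh_*\WO{X}\simeq\WO{T}$ and the sheaves $R^ih_*\MO_X$ with $i>0$ are supported in a finite set $\Phi$ of closed points, then $h$ is acyclic.
\end{lem}

\begin{proof}
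Use the first hypothesis on $T\setminus T_1$, and (W4) on $T\setminus(\Phi\setminus T_1)$.
\end{proof}

\begin{lem}\label{l-bc}
Let $h':X'\to T'$ and $V'$ be the base changes of $h$ and $V$ by an extension $k\subset k'$ of perfect fields. If $R^ih'_*\WI{V'}=0$ for all $i>0$, then $R^ih_*\WI{V}=0$ for all $i>0$.
\end{lem}

\begin{proof}
Let $\pi:X'\to X$ be the projection. We have $\pi_*W_nI_{V'}=W_nI_V\otimes_{W(k)}W(k')$, and $W(k)\to W(k')$ has a $W(k)$-linear retraction. So $WI_V$ is a direct summand of $\pi_*WI_{V'}=R\pi_*WI_{V'}$. Since $h'_*WI_{V'}=W(h'_*I_{V'})$ has no higher cohomology on affine open sets, the Leray spectral sequence for $X'\to T'\to T$ gives the assertion.
\end{proof}

\emph{From here until Subsection \ref{ss-proof}, the field $k$ is uncountable and algebraically closed of characteristic $p>0$.}

\subsection{Results on birational geometry}

The following results hold for every $p$.

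\begin{enumerate}
\item[(M1)] Threefolds have projective log resolutions \cite{CP}. These can be chosen to dominate a given model and to carry a relatively anti-ample effective exceptional divisor \cite{KW}.
\item[(M2)] The minimal model program and the klt base point free theorem hold for excellent surfaces, and the cone theorem holds for all two-dimensional log pairs \cite{Tan14,Tan18}. Kawamata--Viehweg and Nadel vanishing hold for a surface over a base of positive dimension (\cite[Theorem 3.3]{Tan18}, \cite[Theorem 2.10]{Tan15}). A projective klt surface pair $(S,\Delta)$ over $k$ with $-(K_S+\Delta)$ nef and big has $S$ rational and $H^i(S,\MO_S)=0$ for $i>0$ \cite[Theorem 3.5]{Tan15}.
\item[(M3)] Let $L$ be a nef $\Q$-Cartier divisor on a projective variety, and let $\mathbb E(L)$ be the union of the subvarieties on which $L$ is not big. Then $L$ is semi-ample if $L|_{\mathbb E(L)}$ is, and semi-ampleness descends along finite universal homeomorphisms \cite{Kee99}. Also, $\mathbb E(L)$ equals the augmented base locus of $L$ \cite{CMM}.
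\item[(M4)] Let $(X,\Xi)$ be a dlt threefold such that the components of $\lfloor\Xi\rfloor$ are $\Q$-Cartier. Its lc centres are the irreducible components of the intersections of these components. We call them \emph{strata}. Intersections of strata are unions of strata. For a stratum $S$, the map $S^\nu\to S$ is a universal homeomorphism, and adjunction gives a dlt pair $(S^\nu,\Xi_S)$ whose non-klt locus is the union $\partial S$ of the strata properly contained in $S$. See \cite[Theorem 1.2 and Section 3]{HW}. The only point where $\Q$-factoriality might matter is that a component $S$ is unibranch. This holds because $S$ is regular in codimension one and, as the support of a Cartier divisor on a normal threefold, formally connected in codimension one.
\item[(M5)] Let $(X,S+A+B)$ be a dlt threefold, where $S$ and $A$ are $\Q$-Cartier prime divisors and $B$ is a $\Q$-divisor with $\lfloor B\rfloor=0$. Let $X\to T$ be a small contraction. Assume that $-(K_X+S+A+B)$, $-S$ and $A$ are ample over $T$ and proportional up to $\Q$-linear equivalence over $T$. Then the flip exists \cite[Proposition 3.4 and Remark 3.6]{HW}. For this form without $\Q$-factoriality, see also \cite[proof of Theorem 9]{Kol21} and \cite[Section 3]{TY}.
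\item[(M6)] (Special termination) In any sequence of flips of a dlt threefold pair, only finitely many flips have a flipped curve in the reduced boundary (\cite[Theorem 4.2.1]{Fuj07}, \cite[Section 5]{Bir16}). The proof uses only adjunction to the strata and monotonicity of discrepancies. It needs no condition on $p$, on $\Q$-factoriality or on relative Picard numbers (cf.\ \cite[Theorem 9]{Kol21}).
\end{enumerate}

\begin{lem}\label{l-compact}
Let $(X,\Delta)$ be a log pair and $f:X\to Z$ a contraction with $Z$ affine. Write $K_X+\Delta\sim_\R\sum r_iH_i$ with each $H_i$ very ample. Then these data extend to a projective log pair $(\bar X,\bar\Delta)$, a contraction $\bar f:\bar X\to\bar Z$ and $\bar f$-nef Cartier divisors $\bar H_i$, such that $\sum\bar H_i$ is $\bar f$-ample and $K_{\bar X}+\bar\Delta\sim_{\R,\bar Z}\sum r_i\bar H_i$.
\end{lem}

\begin{proof}
Let $\bar Z$ be the normalisation of a projective closure of $Z$. Embed $X$ in $\bar Z\times\prod\PP^{n_i}$ by the $H_i$, and normalise the closure. The given $\R$-linear equivalence determines an extension of $\Delta$. It becomes effective after adding a large multiple of the pullback of the hyperplane at infinity of $\bar Z$.
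\end{proof}

We need a negativity lemma that does not presuppose a contraction.

\begin{lem}\label{l-neg}
Let $L$ be a nef and big $\Q$-Cartier divisor on a normal projective threefold $X$. Let $F=F_+-F_-$, where $F_\pm$ are effective $\R$-Cartier divisors without common components and $L^2\cdot F_-=0$. If $F\leq0$ on $\NE(X)\cap L^\perp$, then $F_-=0$.
\end{lem}

\begin{proof}
Suppose $F_-\neq0$, and let $H$ be ample. Put $M=L$ if $L\cdot H\cdot F_->0$, and $M=H$ otherwise. By the Hodge index theorem, the form $Q(x,y)=x\cdot y\cdot M$ has at most one positive eigenvalue. Since $Q(L,L)>0$, $Q(L,F_-)=0$ and $Q(H,F_-)>0$, we get $Q(F_-,F_-)<0$. Then $\gamma=F_-\cdot M$ lies in $\NE(X)\cap L^\perp$ and $F\cdot\gamma>0$, a contradiction.
\end{proof}

\subsection{Curves and surfaces}

\begin{lem}\label{l-surf}
Let $(S,\Delta)$ be a log pair with $\dim S\leq2$, and let $\pi:S\to T$ be a contraction such that $-(K_S+\Delta)$ is $\pi$-nef. Put $N=\Nklt(S,\Delta)$.
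\begin{enumerate}
\item If $t\in\pi(\Nlc(S,\Delta))$ is a closed point, then $N\cap S_t$ is connected.
\item If $-(K_S+\Delta)$ is $\pi$-big or $\pi(\Nlc(S,\Delta))=T$, then $R^i\pi_*\WI{N}=0$ for $i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $S$ is a curve, we may assume that $T$ is a point. Counting degrees shows that $S\simeq\PP^1$ and that $N$ has at most one point.

Let $S$ be a surface. The big case of (2) follows from (M2) and (W1), unless $T$ is a point and $N\neq\emptyset$. In that case a small perturbation of $\Delta$ makes $-(K_S+\Delta)$ ample and the pair non-lc, without changing $N$. So it remains to prove (1) and the second case of (2).

By the birational case of (2) and by (W2), we may pass to a dlt modification. Then $\Delta=\Xi+G$, where $(S,\Xi)$ is dlt, $N=\lfloor\Xi\rfloor$, and $G\geq0$ has support $\Nlc(S,\Delta)\subset N$. An extremal ray of $\NE(S/T)$ on which $G$ is positive is $(K_S+\Xi)$-negative, so it has a contraction $\phi:S\to S'$. Suppose that $\phi$ is birational. The contracted curve meets a component of $G$ other than itself. Hence the hypotheses pass to $(S',\phi_*\Delta)$, whose non-klt locus is $N'=\phi(N)$. The birational case of (2) for $(S,\Xi)$ gives $R\phi_*\WI{N}\simeq\WI{N'}$, and $N\to N'$ has connected fibres. So we may replace $S$ by $S'$.

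Eventually $-G$ is $\pi$-nef or $\phi$ is a Mori fibre space. In the first case $G$ does not dominate $T$ and contains every fibre that it meets, so we are done. In the second case it suffices to show $R\phi_*\MO_S(-N)=0$. If $S'$ is a curve, this follows from (M2), because $N$ dominates $S'$. If $S'$ is a point, then $N$ is connected, $H^1(S,\MO_S)=0$ and $H^0(S,K_S+N)=0$, which gives the claim.
\end{proof}

\section{A minimal model program in arbitrary characteristic}\label{s-mmp}

\subsection{Steps and scaling}

We keep track of only finitely many $\Q$-Cartier divisors.

\begin{dfn}
A \emph{framed threefold} $(X,\Xi,\Lambda)$ consists of a projective dlt threefold $(X,\Xi)$ and a finite-dimensional subspace $\Lambda\subset\Pic(X)_\Q$. We require that $\Lambda$ contains an ample class and every component of $\lfloor\Xi\rfloor$, and that $K_X+\Xi\in\Lambda_\R$. Let $\NE_\Lambda$ be the image of $\NE(X)$ in $\Lambda_\R^*$. Let $R\subset\NE_\Lambda$ be a $(K_X+\Xi)$-negative ray spanned by a curve.
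\begin{enumerate}
\item $R$ is \emph{positive} if $A\cdot R>0$ for some component $A$ of $\lfloor\Xi\rfloor$.
\item $R$ is \emph{birational} if a non-empty open subset of $R^\perp\subset\Lambda_\R$ consists of nef and big classes whose zero set in $\NE_\Lambda$ is $R$. We call the members of this open set \emph{supporting}.
\item A \emph{step} for a birational ray $R$ is a diagram of birational contractions
\[
X\xrightarrow{\ \phi\ }T\xleftarrow{\ \phi^+\ }X^+
\]
with the following properties. The morphism $\phi$ contracts exactly the curves in $R$, and $R^\perp\subset\phi^*\Pic(T)_\R$. The morphism $\phi^+$ is small or an isomorphism. The push-forward $\Lambda^+$ of $\Lambda$ consists of $\Q$-Cartier classes, and $K_{X^+}+\Xi^+$ is $\phi^+$-ample.
\item A \emph{positive Mori fibre space} is a contraction $X\to T$ with $\dim T<3$ such that all contracted curves lie in one positive ray.
\end{enumerate}
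\end{dfn}

If $L$ is supporting and $D\in\Lambda_\R$ satisfies $D\cdot R>0$, then $L+\epsilon D$ is ample for small $\epsilon>0$. The morphism $\phi$ in (3) exists as soon as all rational classes in some non-empty open set of supporting classes are semi-ample.

In a step, $D\cdot R>0$ implies that $-D^+$ is $\phi^+$-ample. By the usual negativity lemma, log discrepancies do not decrease, and they increase strictly for divisors lying over $\phi(\Ex(\phi))$. Thus $(X^+,\Xi^+,\Lambda^+)$ is again framed.

\begin{lem}\label{l-term}
There is no infinite sequence of steps in which each step contracts a divisor or belongs to a positive ray.
\end{lem}

\begin{proof}
Only finitely many steps contract a divisor, and the others are flips. If $A\cdot R>0$, then all flipped curves lie in $A^+$. Now apply (M6).
\end{proof}

For $D,H\in\Lambda_\R$, we say that $H$ is \emph{generic for $D$} if its coordinates in a basis of $\Lambda$ are linearly independent over the field generated by the coordinates of $D$. This property survives steps.

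\begin{lem}[cf.\ \cite{Kol21}]\label{l-scaling}
Let $(X,\Xi,\Lambda)$ be framed, let $L\in\Lambda$ be nef, and put $\MF=\NE_\Lambda\cap L^\perp$. Let $H$ be generic for $D$, and put $P_t=D+tH$. Assume that $K_X+\Xi\in P_\delta+\R L$ and that $P_s>0$ on $\MF\setminus\{0\}$, where $0\leq\delta<s$. Let $t\geq\delta$ be minimal such that $P_t\geq0$ on $\MF$. Suppose that $t>\delta$, and put $R=\MF\cap P_t^\perp$.
\begin{enumerate}
\item On $R\setminus\{0\}$ we have $H>0>K_X+\Xi$, and all curves in $R$ are proportional.
\item If $P_t+mL$ is big for some $m$, then $R$ is a birational ray. If moreover its step exists, then the assumptions hold on $X^+$, with a new $s$ slightly smaller than $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The signs follow from $P_s>0=P_t$ on $R\setminus\{0\}$. Suppose that two curves in $R$ are not proportional. Then some non-zero combination $\gamma$ of them, with coefficients in the field generated by the coordinates of $D$, satisfies $D\cdot\gamma=0$. Hence $H\cdot\gamma=0$, contrary to genericity.

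(2) Take $m\gg0$ and $t'<t$ close to $t$. Then $P_s+mL$ is ample, and $P_{t'}+mL$ is big and is a positive multiple of $K_X+\Xi+H'$ with $H'$ ample. We use Keel's argument for the cone theorem \cite{Kee99}. Write $K_X+\Xi+H'\sim_\R M\geq0$. For a component $S$ of $M$, choose $c\geq0$ such that $S$ has coefficient one in $\Xi+cM$. Adjunction gives
\[
(1+c)M|_{S^\nu}\sim_\R K_{S^\nu}+B+H'|_{S^\nu},\qquad B\geq0.
\]
Every $M$-negative curve lies on such an $S$. By the cone theorem for surfaces, $\NE_\Lambda$ is therefore generated by its $M$-non-negative part and finitely many curves.

The class $P_t+mL$ is strictly positive on the $M$-non-negative part, away from $0$. After adding a further multiple of $L$, it is also positive on those of the finitely many curves that are not in $R$. So $R$ is spanned by curves, and is a ray by (1). The strict inequalities persist under small perturbations in $R^\perp$, so $R$ is birational. After the step, $P_t^++mL^++\epsilon(K_{X^+}+\Xi^+)$ is ample, which gives the last assertion.
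\end{proof}

\begin{lem}\label{l-pl}
Let $R$ be a birational ray with $S\cdot R<0$ for a component $S$ of $\lfloor\Xi\rfloor$. Then $\phi$ exists and $\Ex(\phi)\subset S$. The step exists if $\phi$ contracts $S$ or $R$ is positive.
\end{lem}

\begin{proof}
Let $L\in\Lambda$ be supporting. Then $L-\epsilon S$ is ample, so $\mathbb E(L)\subset S$. Since $mL-(K_X+\Xi)$ is ample for $m\gg0$, the restriction $L|_{S^\nu}$ is semi-ample by (M2). Hence $L$ is semi-ample by (M3) and (M4).

If $S$ is contracted, take $X^+=T$, noting that $\Lambda_\R=R^\perp\oplus\R S$. Otherwise $\phi$ is small. Let $A$ be a component with $A\cdot R>0$. Perturb $\Xi$ to a $\Q$-boundary with reduced part $S+A$, keeping $K_X+\Xi$ in $\Lambda_\R$, and apply (M5).
\end{proof}

\subsection{Dlt modifications}

The next proposition adapts \cite[Lemma 3.1]{HW} and \cite{Kol21}. The base is replaced by a nef and big divisor, and non-exceptional divisors take part in the scaling.

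\begin{prop}\label{p-inner}
Let $(Y,\Theta,\Lambda)$ be framed, and let $D_1,\dots,D_r$ be the components of $\lfloor\Theta\rfloor$. Suppose that $\Lambda=U+\sum\Q D_i$, that $L\in U$ is big, and that all classes of $U$ near $L$ are nef. Assume that
\begin{enumerate}
\item $L-\sum h_iD_i$ is ample for some $h_i>0$, and
\item $K_Y+\Theta\in U_\R+\sum e_iD_i$, where $e_i\leq0$ whenever $L^2\cdot D_i>0$.
\end{enumerate}
Then, after a small change of the $h_i$, there is a finite sequence of $U$-trivial steps as in Lemma \ref{l-pl} ending with $(Y',\Theta',\Lambda')$ such that $\sum(e_i-th_i)D_i'$ is positive on $(\NE_{\Lambda'}\cap L'^\perp)\setminus\{0\}$ for all small $t>0$.
\end{prop}

\begin{proof}
Changing the $h_i$ slightly, choose an ample $H\in U_\R-\sum h_iD_i$ that is generic for $D=K_Y+\Theta$. We apply Lemma \ref{l-scaling} repeatedly with $\delta=0$. The space $U$ vanishes on $\MF$, because its classes near $L$ are nef. So every step is $U$-trivial. It preserves this nefness, and also the numbers $L^2\cdot D_i$ for the surviving $D_i$. By Lemma \ref{l-term}, it suffices to check that Lemma \ref{l-pl} provides a step for each ray $R$ that occurs.

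Since $H\cdot R>0$, some component $S$ satisfies $S\cdot R<0$. Put $F=\sum(th_i-e_i)D_i$, so that $P_t=-F$ on $\MF$. The coefficient of $D_i$ in $F$ is positive if $L^2\cdot D_i>0$. Hence $F\geq0$ by Lemma \ref{l-neg}.

Suppose that $R$ is not positive. As $F\cdot R=0$, the divisor $S$ does not occur in $F$. Thus $L^2\cdot S=0$ and $F|_{S^\nu}\geq0$, so $(mL-F)|_{S^\nu}$ is not big. For $m\gg0$ the class $mL-F$ is the pullback of an ample class under $\phi$. So $\phi$ contracts $S$.
\end{proof}

The following is proved in \cite{HW} for $\Q$-factorial $X$. See \cite[Theorem 9]{Kol21} for a close variant of (1).

\begin{prop}\label{p-dlt}
Let $(X,\Delta)$ be an open subpair of a projective three-dimensional log pair (cf.\ Lemma \ref{l-compact}). Put $N=\Nklt(X,\Delta)$.
\begin{enumerate}
\item There is a birational contraction $g:Y\to X$ with
\[
g^*(K_X+\Delta)=K_Y+\Xi+G,
\]
where $(Y,\Xi)$ is dlt, the components of $N_Y:=\lfloor\Xi\rfloor$ are $\Q$-Cartier, and $G\geq0$ is supported in $N_Y$. Some effective divisor supported in $N_Y$ is $g$-anti-ample. In particular,
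\[
g^{-1}(N)=N_Y,\qquad g(\Supp G)=\Nlc(X,\Delta),\qquad Rg_*\WI{N_Y}\simeq\WI{N}.
\]
\item If $(X,\Delta)$ is klt, then $X$ has $W\MO$-rational singularities, its resolutions are acyclic, and all exceptional divisors over $X$ are uniruled.
\end{enumerate}
\end{prop}

\begin{proof}
We work on the projective pair and prove (2) over its klt locus.

(1) Take $g_0:Y_0\to X$ as in (M1), and let $\Theta$ be the sum of the strict transform of $\Delta^{\wedge1}$ and the exceptional divisors. Then $K_{Y_0}+\Theta=g_0^*(K_X+\Delta)+\sum e_iD_i$, where $e_i$ is the log discrepancy of $D_i$. Let $L$ be the pullback of an ample divisor, and let $U$ be a finite-dimensional space of pullbacks with $L\in U$ and $g_0^*(K_X+\Delta)\in U_\R$. Proposition \ref{p-inner} gives a sequence of steps over $X$, ending with $g:Y\to X$.

On $Y$ the divisor $\sum(th_i-e_i)D_i$ is $g$-anti-ample for small $t>0$, and it is effective by Lemma \ref{l-neg}. Letting $t\to0$ shows that $G=-\sum e_iD_i$ is effective. Also $\Ex(g)\subset N_Y$. The remaining claims follow, the last one by (W4).

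(2) The morphism $g$ is an isomorphism over the klt locus. For $W\MO$-rationality, it therefore suffices to show that both $\phi$ and $\phi^+$ have no higher direct images of $W\MO_\Q$ in each of the steps above.

We have $\Ex(\phi)\subset S$. So $R^i\phi_*\WI{S}=0$ for $i>0$ by (W4), and $R^i\phi_*\WO{S}=0$ by Lemma \ref{l-surf}(2), applied to a klt perturbation of the different on $S^\nu$. In a flip we have $\Ex(\phi^+)\subset A^+$. By (M2) for $A^\nu\to\phi(A)^\nu$, the surface $\phi(A)^\nu$ has rational singularities. Thus $R^i\phi^+_*\WO{A^+}=0$ for $i>0$, and we conclude by (W4) again.

Resolutions are acyclic by Lemma \ref{l-acyclic}, since klt singularities are rational in codimension two. Finally, we can choose $Y_0$ to contain any given exceptional divisor $S$ centred in the klt locus. Some step contracts $S$, and $-(K_{S^\nu}+\Theta_S)$ is then ample over $\phi(S)$. So $S$ is ruled.
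\end{proof}

\subsection{Positive rays}

As in the construction of generalised flips in \cite{HX15,Bir16}, we find $X^+$ first and the contraction afterwards.

\begin{prop}\label{p-positive}
Every positive birational ray $R$ of a framed threefold $(X,\Xi,\Lambda)$ has a step. No component $A$ of $\lfloor\Xi\rfloor$ with $A\cdot R>0$ is contracted.
\end{prop}

\begin{proof}
Fix such an $A$. Slightly lowering the coefficients of the other components of $\lfloor\Xi\rfloor$ does not change the notion of a step for $R$. So we may assume that $(X,\Xi)$ is plt with $\lfloor\Xi\rfloor=A$. Put $U=\Lambda\cap R^\perp$, and let $L\in U$ be supporting. Then $\Lambda=U\oplus\Q A$ and $K_X+\Xi\in U_\R-\lambda A$ with $\lambda>0$. Lemma \ref{l-neg} for $F=-A$ shows that $L^2\cdot A>0$.

\step{1}{Construction of $X^+$.}
Take a small ample $\Q$-divisor $H_0$ and a small rational $\epsilon>0$. By (M3), the stable base locus of $L-\epsilon A-H_0$ lies in $\mathbb E(L)$. Let $g:Y\to X$ be a log resolution as in (M1) of $\Xi$, of $\mathbb E(L)$, and of the base ideal of a divisible multiple of this divisor. Let the $E_i$ be the $g$-exceptional prime divisors together with the strict transforms of the prime divisors in $\mathbb E(L)$. Each satisfies $(g^*L)^2\cdot E_i=0$.

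The sum of the mobile part, of $g^*H_0$ and of a small $g$-ample exceptional divisor is ample. Hence $g^*L-h_0A_Y-\sum h_iE_i$ is ample for some positive $h_0,h_i$, where $A_Y$ is the strict transform of $A$. Obtain $\Theta$ from the strict transform of $\Xi$ by giving every $E_i$ coefficient one. As $(X,\Xi)$ is plt,
\[
K_Y+\Theta=g^*(K_X+\Xi)+\sum a_iE_i,\qquad a_i>0.
\]
Proposition \ref{p-inner} applies with the space $g^*U$, because the coefficient of $A_Y$ in its condition (2) is $-\lambda$. Let $(X^+,\Theta^+)$ be the result.

\step{2}{All the $E_i$ are contracted on $X^+$.}
Let $\alpha:\tilde X\to X$ and $\beta:\tilde X\to X^+$ be a common resolution, and put
\[
F=\alpha^*(K_X+\Xi)-\beta^*(K_{X^+}+\Theta^+).
\]
Then $F\leq0$ on the classes of $\NE(\tilde X)$ on which $\tilde L=\alpha^*L=\beta^*L^+$ vanishes. A prime divisor $E$ with $\tilde L^2\cdot E>0$ is exceptional for neither $\alpha$ nor $\beta$, and is not one of the $E_i$. So it does not occur in $F$. By Lemma \ref{l-neg}, $F\geq0$. A surviving $E_i$ would have coefficient $-a_i<0$ in $F$.

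\step{3}{The contractions exist.}
By Step 2, the frame of $X^+$ is $U^++\Q A^+$, and $\Theta^+=\Xi^+$. By Proposition \ref{p-inner}, $L^+-\epsilon' A^+$ is ample for small $\epsilon'>0$. Thus $\mathbb E(L^+)\subset A^+$. The restriction $L|_{A^\nu}$ is semi-ample by (M2), and it agrees with $L^+|_{(A^+)^\nu}$ on a common resolution. By (M3) and (M4), $L^+$ is semi-ample, and hence so is $L$. The same holds for all classes of $U$ near $L$.

Let $\phi$ and $\phi^+$ be the contractions defined by $L$ and $L^+$. They have the same target. The divisor $-A^+$ is $\phi^+$-ample, and therefore so is $K_{X^+}+\Xi^+$. Since $\Ex(\phi^+)\subset A^+$ and $L^2\cdot A>0$, the morphism $\phi^+$ contracts no divisor.
\end{proof}

\begin{prop}\label{p-mfs}
Let $(X,\Xi,\Lambda)$ be framed and $f:X\to Z$ a contraction. Let $P\in\Lambda_\R$ be $f$-nef but not $f$-big, with $P-(K_X+\Xi)$ $f$-ample. Assume that the $P$-trivial curves contracted by $f$ are proportional in $\Lambda^*$, and that each of them is positive on a component of $\lfloor\Xi\rfloor$. Then $X$ has a positive Mori fibre space over $Z$.
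\end{prop}

\begin{proof}
There is an almost holomorphic fibration $\psi:X\dashrightarrow T$ over $Z$ with $\dim T<3$, such that $P$ is numerically trivial on the generic fibre. If $\dim Z>0$, this follows from (M2) on the generic fibre of $f$. If $\dim Z=0$, then $X$ is covered by $P$-trivial curves by \cite[Theorem 1.4]{CTX}, and we take the nef reduction \cite[Section 2]{CTX}.

If $\dim T\leq1$, then $\psi$ is a morphism. As $P$ is nef over $T$, it is numerically trivial on every fibre, and we are done.

Let $\dim T=2$. Some component $A$ of $\lfloor\Xi\rfloor$ is horizontal. As $K_X+\Xi$ has negative degree on the generic fibre, that fibre is $\PP^1$ and $A\dashrightarrow T$ is birational. Choose a normal birational model $X'\to X$ with an equidimensional morphism $\psi':X'\to T'$ birational to $\psi$, where $T'$ is a resolution of $A^\nu$. The pullback $P_{X'}$ is $\R$-linearly equivalent to a vertical divisor and is $\psi'$-nef. By Zariski's lemma, $P_{X'}\sim_\R\psi'^*P'$ for some $P'$.

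Restricting to the transform of $A$ shows that $P'$ is $\R$-linearly equivalent to the pullback of $P|_{A^\nu}$. This divisor is semi-ample over $Z$ by (M2), and defines a contraction $A^\nu\to T''$ over $Z$. Among the curves over $Z$, the morphism $X'\to T''$ contracts exactly the $P$-trivial ones. By the rigidity lemma it factors through $X$, and $X\to T''$ is as required.
\end{proof}

\section{$W\MO$-vanishing for log Fano contractions}\label{s-fano}

\subsection{Del Pezzo fibrations}

With Proposition \ref{p-dlt}(2) in hand, the method of \cite[Subsection 3.1]{NT} works for all $p$.

\begin{lem}\label{l-dP}
Let $(X,\Delta)$ be a projective klt threefold, and let $f:X\to T$ be a contraction onto a curve whose generic fibre is of Fano type. Then $f$ is acyclic.
\end{lem}

\begin{proof}
The reduced geometric generic fibre is a rational surface by \cite[Proposition 2.26]{NT}, which holds for all $p$. Choose a finite purely inseparable extension $K'/K(T)$ such that $(X\times_TK')_{\mathrm{red}}$ has a resolution that is smooth over $K'$. Extend this resolution to a smooth projective threefold $Y'$ over the normalisation $T'$ of $T$ in $K'$. The extension $K(Y')/K(X)$ is purely inseparable. Take a resolution $Y\to X$ so high that its normalisation $Y''$ in $K(Y')$ maps to $Y'$.

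The morphisms $Y''\to Y'$ and $Y'\to T'$ are acyclic by (W5) and Lemma \ref{l-acyclic}. For the finiteness of supports, note that a normal modification of a regular surface has no higher direct images of $\MO$, and that the generic fibre of $Y'\to T'$ is smooth and geometrically rational. Also $Y\to X$ is acyclic, while $Y''\to Y$ and $T'\to T$ are universal homeomorphisms. So $Y''$ is acyclic over both $X$ and $T$, and hence $f$ is acyclic.
\end{proof}

\subsection{Log Fano threefolds}

The next lemma is a numerical substitute for the canonical bundle formula. The use of adjunction on inseparable multisections follows an idea of Witaszek \cite{Wit21}.

\begin{lem}\label{l-conic}
Let $(X,\Delta)$ be a projective klt threefold with $-(K_X+\Delta)$ ample. Then there is no dominant rational map from $X$ to a non-uniruled surface.
\end{lem}

\begin{proof}
Suppose otherwise. By Stein factorisation and flattening, we find a resolution $g:Y\to X$ as in (M1) and a contraction $h:Y\to T$ onto a smooth non-uniruled surface, such that no prime divisor of $X$ is mapped to a point of $T$. The $g$-exceptional divisors are uniruled, hence vertical over $T$.

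Let $H_T$ be ample on $T$. Choose a general ample $\Gamma\geq0$ with small coefficients such that
\[
\Gamma\sim_\R-g^*(K_X+\Delta)-E-\epsilon h^*H_T,
\]
where $E$ is $g$-exceptional and $\epsilon>0$. Let $B=\sum b_iD_i$ be the horizontal part of $g_*^{-1}\Delta+\Gamma$. Then $0<b_i\leq1$, and $K_Y+B$ has degree zero on the generic fibre. That fibre is therefore a regular conic. For a general complete intersection curve $C_0$ on $X$, viewed on $Y$, we have
\[
(K_Y+B)\cdot C_0\leq-\epsilon h^*H_T\cdot C_0<0.
\]
We show that this number is in fact non-negative.

\step{1}{Reduction to a conic bundle.}
Suppose that the fibre over a codimension one point of $T$ is reducible. It has a $K_Y$-negative component, and $K_Y+B$ is non-negative on the components that are not $K_Y$-negative. So some component $F$ has $K_Y\cdot F<0$ and $(K_Y+B)\cdot F\leq0$. Contract $F$ by Castelnuovo's criterion, and repeat.

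Over the complement $T_0$ of a finite subset of $T$, we obtain a smooth threefold $Y_0$ with a conic bundle $h_0:Y_0\to T_0$ whose fibres over codimension one points are integral. Over $T_0$, the divisor $K_Y+B$ is at least the pullback of $K_{Y_0}+B$. The curve $C_0$ lies over $T_0$. So it suffices to show $(K_{Y_0}+B)\cdot C_0\geq0$. Put
\[
\gamma=h_*C_0,\quad \xi=-\tfrac12K_{Y_0/T_0},\quad \kappa=K_T\cdot\gamma,\quad e=h_{0*}(\xi^2)\cdot\gamma.
\]
The curve $\gamma$ moves in a covering family and $T$ is not uniruled, so $\kappa\geq0$.

\step{2}{We have $e\leq\kappa$.}
Put $\mathcal E=h_{0*}\omega_{Y_0/T_0}^{-1}$. By adjunction, $Y_0\subset\PP(\mathcal E)$ is defined by a section $q$ of $S^2\mathcal E\otimes\det\mathcal E^{-1}$, and $4e=\det\mathcal E\cdot\gamma$. If the generic fibre is smooth, the half-discriminant of $q$ is a non-zero section of $\det\mathcal E^{-1}$, so $e\leq0$.

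A regular conic that is not smooth has $p=2$ and a diagonal equation. In that case $q=\sum a_ix_i^2$ is a section of $F^*\mathcal E\otimes\det\mathcal E^{-1}$, where $F$ denotes Frobenius. The expression
\[
a_0\,da_1\wedge da_2+a_1\,da_2\wedge da_0+a_2\,da_0\wedge da_1
\]
defines a section of $\omega_{T_0}\otimes\det\mathcal E^{-1}$. If it were zero, then $q$ and its two derivatives along $T_0$ would be linearly dependent. They would have a common zero on the generic fibre, and $Y_0$ would be singular. Hence $4e\leq\kappa$.

\step{3}{Conclusion.}
Let $d_i$ be the degree of $D_i$ over $T$. On $Y_0$ we can write $D_i\sim_\Q d_i(\xi+h_0^*M_i)$. Put
\[
m_i=M_i\cdot\gamma,\qquad \ell_i=\kappa+2m_i,\qquad w_i=b_id_i/2.
\]
Then $\sum w_i=1$ and $(K_{Y_0}+B)\cdot C_0=\sum w_i\ell_i$.

The surface $D_i$ is not uniruled, so a multiple of $(K_{Y_0}+D_i)|_{D_i^\nu}$ is effective. Pushing it forward to $T_0$ gives $\kappa+(d_i-2)e+2(d_i-1)m_i\geq0$, that is,
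\[
(d_i-1)\ell_i\geq(d_i-2)(\kappa-e).
\]
Thus $\ell_i\geq0$ if $d_i\geq2$. For $i\neq j$, pushing forward $D_i\cdot D_j$ gives $e+m_i+m_j\geq0$, so $\ell_i+\ell_j\geq2(\kappa-e)\geq0$. If some $\ell_j$ is negative, then $d_j=1$ and $w_j\leq1/2$, whence $\sum w_i\ell_i\geq(2w_j-1)\ell_j\geq0$. In every case $\sum w_i\ell_i\geq0$.
\end{proof}

The last assumption of the next proposition will be removed in Subsection \ref{ss-proof}.

\begin{prop}\label{p-fano}
Let $(X,\Delta)$ be a projective klt threefold with $-(K_X+\Delta)$ ample. Assume that $X$ has no morphism onto a smooth curve of positive genus. Then $H^i(X,\WO{X})=0$ for $i>0$.
\end{prop}

\begin{proof}
Let $Y\to X$ be a resolution. A dominant rational map from $Y$ to a smooth projective curve $C$ of positive genus is a morphism. The group $H^1(C,\WO{C})$ is non-zero, and it injects into the corresponding group of any curve dominating $C$. Since $Y\to X$ is acyclic, none of its fibres dominates $C$. So $Y\to C$ would factor through $X$, which is excluded. Together with Lemma \ref{l-conic}, this shows that every curve or surface dominated by $Y$ is uniruled. By Miyaoka--Mori, $Y$ is uniruled as well.

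Thus, taking maximal rationally chain connected fibrations \cite[IV.5]{Kol96} of smooth projective models repeatedly, we arrive at a point. Each such fibration induces an isomorphism on $\mathrm{CH}_0\otimes\Q$: a multisection gives an inverse on general points, and these generate $\mathrm{CH}_0$. So $\mathrm{CH}_0(Y)\otimes\Q=\Q$, and the same holds over every algebraically closed extension of $k$. By \cite{Esn03}, $H^i(Y,\WO{Y})=0$ for $i>0$. Now apply Proposition \ref{p-dlt}(2).
\end{proof}

\subsection{Positive contractions}

\begin{prop}\label{p-inv}
Let $(X,\Xi,\Lambda)$ be framed, and put $N=\lfloor\Xi\rfloor$.
\begin{enumerate}
\item For the step of a positive ray, $\phi(N)=\phi^+(N^+)$ and
\[
R\phi_*\WI{N}\simeq\WI{\phi(N)}\simeq R\phi^+_*\WI{N^+}.
\]
\item For a positive Mori fibre space $\phi:X\to T$, we have $R\phi_*\WI{N}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be the ray, and let $A\subset N$ be a $\phi$-ample component. In (1), every non-trivial fibre of $\phi$ meets $A$, so $\phi(N)=\phi^+(N^+)$. Since $\Ex(\phi^+)\subset A^+$, the second isomorphism follows from (W4). The remaining assertions follow from the three steps below.

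\step{1}{$R\phi_*\WO{X}\simeq\WO{T}$.}
The pair $(X,\Xi-\epsilon N)$ is klt and log Fano over $T$. If $\phi$ is birational, then $T$ also carries a klt boundary, and Proposition \ref{p-dlt}(2) applies to both $X$ and $T$. If $\dim T=2$, then the generic fibre is $\PP^1$, the divisor $A$ is the only horizontal component of $N$, and $A^\nu\to T$ is birational. So $T$ has rational singularities by (M2), and (W5) applies. If $\dim T=1$, use Lemma \ref{l-dP}. If $\dim T=0$, then $A$ is an ample rational surface. So $X$ maps onto no curve of positive genus, and Proposition \ref{p-fano} applies.

\step{2}{$R^i\phi_*\WO{N}=0$ for $i>0$.}
Let $D_1,\dots,D_r$ be the components of $N$, and put $N_j=D_j\cap\bigcup_{l<j}D_l$. Then $\WO{N}$ has a filtration with graded pieces $\WI{N_j\subset D_j}$. Adjunction for $\Xi-\epsilon\sum_{l>j}D_l$ gives a pair on $D_j^\nu$ that is log Fano over $T$ and has non-klt locus $N_j$. Apply Lemma \ref{l-surf}(2).

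\step{3}{$N\cap X_t$ is connected for every closed point $t\in T$.}
A component $D_j$ with $D_j\cdot R\leq0$ contains every fibre that it meets. So we may assume that all components meeting $X_t$ are $\phi$-ample.

Let $\phi$ be a Mori fibre space. The horizontal part of $N$ has geometrically connected generic fibre over $T$: this is either one point, or the support of an ample divisor on an irreducible variety of dimension at least two. Since $T$ is normal, all its fibres are connected.

Let $\phi$ be birational, and let $D_j$ meet $X_t$. Then $-D_j^+$ is $\phi^+$-ample, so $X_t^+\subset D_j^+$. As $D_j^+$ is unibranch, $\phi(D_j)^\nu$ has just one point over $t$. Hence $D_j\cap X_t$ is connected. If $D_l$ is a second such component, then some curve $C^+\subset D_j^+\cap D_l^+$ meets $X^+_t$. This curve is an lc centre. Log discrepancies increase strictly over $\phi(\Ex(\phi))$, so $C^+$ does not lie over that set. Its strict transform therefore lies in $D_j\cap D_l$ and meets $X_t$.
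\end{proof}

\section{A vanishing theorem of Ambro--Fujino type}

\subsection{The non-klt locus}

\begin{prop}\label{p-nklt}
Let $(X,\Delta)$ be a three-dimensional log pair, and let $f:X\to Z$ be a contraction with $-(K_X+\Delta)$ $f$-nef. Put $N=\Nklt(X,\Delta)$. Assume that
\begin{enumerate}
\item[(i)] $-(K_X+\Delta)$ is $f$-big, or
\item[(ii)] $f(\Nlc(X,\Delta))=Z$.
\end{enumerate}
Then $R^if_*\WI{N}=0$ for $i>0$ on a neighbourhood of $f(N)$.
\end{prop}

\begin{proof}
We may assume that $Z$ is affine.

\step{1}{It suffices to prove the assertion for $N_Y=\lfloor\Xi\rfloor$ and a contraction $h:Y\to\bar Z$ with the following properties. The pair $(Y,\Xi)$ is a projective dlt threefold, the components of $N_Y$ are $\Q$-Cartier, and
\[
\delta H-(K_Y+\Xi+G)\ \text{ is $h$-ample},
\]
where $H$ is $h$-ample and $G\geq0$ is supported in $N_Y$. In case \textup{(i)}, $\delta=0$ and $\Supp G=N_Y$. In case \textup{(ii)}, $\delta>0$ and $\delta H-G$ is not pseudo-effective over $\bar Z$.}

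In case (i), perturb $\Delta$ without changing $N$ so that $-(K_X+\Delta)$ is $f$-ample. Write it as a positive combination of very ample divisors, and compactify by Lemma \ref{l-compact}. Relative ampleness is preserved. Take $g:Y\to\bar X$ as in Proposition \ref{p-dlt}(1). Add to $G$ a small multiple of the $g$-anti-ample divisor, and then a much smaller multiple of $N_Y$.

In case (ii), fix a resolution of $X$ and a prime divisor $E$ on it that dominates $Z$ and has log discrepancy $-a<0$. Fix a very ample $H_0$ on $X$. Choose $\delta>0$ so small that, on this resolution, $\delta H_0-aE$ is not pseudo-effective over $Z$. By Lemma \ref{l-compact} we can compactify so that $\bar H_0$ and $\delta\bar H_0-(K_{\bar X}+\bar\Delta)$ are nef over $\bar Z$. Take $g:Y\to\bar X$ as in Proposition \ref{p-dlt}(1). Since $(Y,\Xi)$ is log canonical, $\operatorname{ord}_EG\geq a$. So $\delta g^*\bar H_0-G$ is not pseudo-effective over $\bar Z$. Let $H$ be the sum of $g^*\bar H_0$ and a small ample divisor.

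In both cases $Rg_*\WI{N_Y}\simeq\WI{N}$ over $X$, which proves Step 1.

\step{2}{Running the program.}
Let $L$ be the pullback of an ample divisor on $\bar Z$. Choose a finite-dimensional $\Lambda\subset\Pic(Y)_\Q$ containing $L$, an ample class and the components of $N_Y$, with $H\in\Lambda_\R$. The conditions of Step 1 are open in $H$, so we may assume that $H$ is generic for $-G$. By the Bertini-type statement \cite[Lemma 2.8]{NT}, there is $\Gamma\geq0$ such that $(Y,\Xi+2\Gamma)$ is dlt and
\[
K_Y+\Xi+\Gamma\sim_\R\delta H-G+mL
\]
for some $m$. Then $(Y,\Xi+\Gamma,\Lambda)$ is framed, with reduced boundary $N_Y$.

Apply Lemma \ref{l-scaling} with $D=-G$. On each face $R$ that occurs we have $G=tH>0$ away from $0$. So all rays that occur are positive. As long as $P_t$ is big over $\bar Z$, the step exists by Proposition \ref{p-positive}. By Lemma \ref{l-term} and Proposition \ref{p-mfs} (applied to a multiple of $P_t$), we reach either a positive Mori fibre space over $\bar Z$ or a model on which $\delta H-G$ is nef over $\bar Z$.

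By Proposition \ref{p-inv}(1), the steps change neither $Z_1:=h(N_Y)$ nor $Rh_*\WI{N_Y}$. They are isomorphisms over $\bar Z\setminus Z_1$. If we reach a Mori fibre space, then $Rh_*\WI{N_Y}=0$ by Proposition \ref{p-inv}(2). This always happens in case (ii).

\step{3}{The case of a minimal model.}
We are in case (i), and we may assume that $Z_1\neq\emptyset$ and that $-G$ is $h$-nef. Then $N_Y=\Supp G=h^{-1}(Z_1)$, and in particular $\dim\bar Z\geq1$. Over $\bar Z\setminus Z_1$ the pair $(Y,\Xi)$ is klt and log Fano. If $\dim\bar Z=1$, apply Lemma \ref{l-dP}. If $\dim\bar Z\geq2$, apply (M2) after localising at the generic points of curves in $\bar Z\setminus Z_1$. It shows that the sheaves $R^ih_*\MO_Y$ with $i>0$ have finite support outside $Z_1$. Remove this finite set and apply (W4).
\end{proof}

\subsection{Log canonical centres}

In this subsection $g:Y\to X$, $\Xi$, $G$ and $N_Y$ are as in Proposition \ref{p-dlt}(1). For a stratum $S\not\subset\Supp G$, put $\Delta_S=\Xi_S+G|_{S^\nu}$. Then $K_{S^\nu}+\Delta_S$ is the pullback of $K_X+\Delta$. Identifying $S^\nu$ with $S$ as topological spaces, we have
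\[
\Nklt(S^\nu,\Delta_S)=\partial S,\qquad\Nlc(S^\nu,\Delta_S)=S\cap\Supp G.
\]
The lc centres of $(X,\Delta)$ are those images of strata that are not contained in $\Nlc(X,\Delta)$.

\begin{lem}\label{l-link}
Let $h:Y\to T$ be a contraction with $-(K_Y+\Xi+G)$ $h$-nef, and let $t\in T$ be a closed point such that $N_Y\cap Y_t$ is connected. Let $T'\subset T$ be closed, and let $\Sigma$ be the union of the strata contained in $\Supp G\cup h^{-1}(T')$. If $\Sigma$ meets $Y_t$, then it meets every connected component of $S\cap Y_t$, for every stratum $S$.
\end{lem}

\begin{proof}
A \emph{piece} is a pair $(S,\Gamma)$, where $S$ is a stratum or $Y$, and $\Gamma$ is a connected component of $S\cap Y_t$. Order the pieces by inclusion of both entries. Call a piece \emph{good} if $\Gamma$ meets $\Sigma$. A piece that contains a good piece is good. We prove by induction on $\dim S$ that all pieces contained in a good piece $(S,\Gamma)$ are good. The lemma is the case $(Y,Y_t)$.

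There is nothing to prove if $S\subset\Sigma$. Otherwise some point of $\Gamma$ lies on a stratum $S_1\subset\partial S\cap\Sigma$, where $\partial Y:=N_Y$. We claim that $\partial S\cap\Gamma$ is connected. For $S=Y$ this is assumed. For $S\neq Y$, choose an effective Cartier divisor $B$ on $T$ that contains $T'$ but not $h(S)$. For small $\epsilon>0$, the pair $(S^\nu,\Delta_S+\epsilon h^*B)$ has non-klt locus $\partial S$ and is not lc along $S_1$. The claim follows from Lemma \ref{l-surf}(1), applied to the Stein factorisation of $S^\nu\to T$.

The connected set $\partial S\cap\Gamma$ is covered by the finitely many pieces properly contained in $(S,\Gamma)$, and one of them is good. If two of them meet, they contain a common piece. By induction, one of the two is good if and only if the other is. So all of them are good.
\end{proof}

\begin{prop}\label{p-centre}
In the situation of Theorem \ref{intro-main}, let $C$ be minimal among the lc centres not contained in $V$. Then $R^if_*\WI{C\cap V\subset C}=0$ for $i>0$.
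\end{prop}

\begin{proof}
We may assume that $Z$ is affine. Let $S$ be minimal among the strata with $g(S)=C$, and let $S^\nu\xrightarrow{\pi}C'\xrightarrow{\mu}C$ be the Stein factorisation.

\step{1}{$C$ is unibranch outside $V$.}
Suppose that $C$ has two branches at a closed point $x\notin V$. On an \'etale neighbourhood of $x$ in $X\setminus V$, they become distinct irreducible components $C_1,C_2$ through $x$. The properties in Proposition \ref{p-dlt}(1) and (M4) persist on this neighbourhood, and each $C_j$ is the image of a stratum $S_j$. The set $N_Y\cap Y_x=Y_x$ is connected. Lemma \ref{l-link} with $h=g$ and $T'=C_2$ gives a stratum in $S_1$ that meets $Y_x$ and maps into $C_2$. It yields an lc centre of $(X,\Delta)$ through $x$ that is properly contained in $C$. This contradicts the choice of $C$.

\step{2}{$\pi(\partial S)=\mu^{-1}(V)$.}
The minimality of $S$ and $C$ gives $g(\partial S)\subset V$. Conversely, let $x\in C\cap V$ be a closed point. Since $V$ is a union of images of strata, Lemma \ref{l-link} applies with $h=g$, $t=x$ and $T'=V$. It shows that every connected component of $S\cap Y_x$ meets $\partial S$.

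\step{3}{Either $-(K_X+\Delta)|_C$ is big over $f(C)$, or $\Nlc(S^\nu,\Delta_S)$ maps onto $f(C)$.}
By hypothesis (b), we may assume $f(C)\subset f(\Nlc(X,\Delta))$. Let $z\in f(C)$ be a closed point. Hypothesis (b) for the stratum $X$ allows us to use Proposition \ref{p-nklt}. By (W2), $\Nklt(X,\Delta)\cap X_z$ is connected, and hence so is its preimage $N_Y\cap Y_z$. Lemma \ref{l-link} with $h=f\circ g$ and $T'=\emptyset$ shows that $S\cap Y_z$ meets $\Supp G$.

\step{4}{The assertion holds if $\dim C=2$.}
Here $\pi$ is birational and $\mu$ is the normalisation. Steps 1 and 2, (W3), and Lemma \ref{l-surf}(2) for $\pi$ give
\[
R(\mu\circ\pi)_*\WI{\partial S\subset S^\nu}\simeq\WI{C\cap V\subset C}.
\]
By Step 3, Lemma \ref{l-surf}(2) also applies to the Stein factorisation of $S^\nu\to Z$. This gives the assertion.

\step{5}{The assertion holds if $\dim C\leq1$.}
We may assume that $C$ is a curve contracted by $f$. Then $-(K_{S^\nu}+\Delta_S)\equiv\pi^*D$ with $\deg D\geq0$, and the non-klt locus $\partial S$ does not dominate $C'$. By Step 3, either $\deg D>0$ or $(S^\nu,\Delta_S)$ is not lc.

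These properties force $\pi(\partial S)$ to have at most one point. Indeed, if $\partial S\neq\emptyset$ and $\deg D>0$, adding a small multiple of a fibre makes the pair non-lc without changing the non-klt locus. So $\partial S$ is connected by Lemma \ref{l-surf}(1).

They also force $C'\simeq\PP^1$. Otherwise, pull everything back to a connected \'etale cover of $C'$ of large degree, which preserves the properties above. If $\partial S\neq\emptyset$, we get non-klt points in two fibres. If $\partial S=\emptyset$, we may assume $\deg D>2$ and add two fibres to the boundary. Both outcomes contradict the previous paragraph.

By Steps 1 and 2, the map $C^\nu\simeq\PP^1\to C$ is bijective and $C\cap V$ has at most one point. Hence $H^1(C,\WI{C\cap V\subset C})=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{ss-proof}

\begin{thm}\label{t-main}
Let $k$ be a perfect field of characteristic $p>0$, and let $(X,\Delta)$, $f$ and $V$ satisfy the assumptions of Theorem \ref{intro-main}. Then $R^if_*\WI{V}=0$ for $i>0$.
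\end{thm}

\begin{proof}
A log resolution shows that the assumptions hold on each connected component after extending $k$. By Lemma \ref{l-bc}, we may assume that $k$ is uncountable and algebraically closed. Put $N=\Nklt(X,\Delta)$.

\step{1}{The vanishing holds near $f(N)$.}
We use induction on the number of lc centres not contained in $V$. If there are none, then $V=N$ and Proposition \ref{p-nklt} applies. Otherwise take a minimal one, $C$. The assumptions hold for $V\cup C$. We conclude by Proposition \ref{p-centre} and the exact sequence
\[
0\to\WI{V\cup C}\to\WI{V}\to\WI{C\cap V\subset C}\to0.
\]

\step{2}{The vanishing holds near every closed point $z\notin f(N)$.}
By (b), $-(K_X+\Delta)$ is $f$-big. Shrinking $Z$ and perturbing $\Delta$, we may assume that $(X,\Delta)$ is klt, that $V=\emptyset$, and that $-(K_X+\Delta)$ is $f$-ample.

Let $\dim Z>0$. Take an effective Cartier divisor $B$ through $z$, and let $c$ be the lc threshold of $f^*B$ near $X_z$. After shrinking $Z$, the pair $(X,\Delta+cf^*B)$ is log canonical and log Fano over $Z$, and its non-klt locus meets $X_z$. Step 1 for this pair and the empty set gives $R^if_*\WO{X}=0$ near $z$.

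Let $\dim Z=0$. By Proposition \ref{p-fano}, it suffices to exclude a contraction $X\to C$ onto a curve of positive genus. Pull back to a connected \'etale cover of $C$ of large degree. We obtain a klt pair $(X',\Delta')$ and disjoint fibres $F_1,F_2$ such that $-(K_{X'}+\Delta'+F_1+F_2)$ is ample. The non-klt locus of $(X',\Delta'+F_1+F_2)$ is disconnected, contrary to Proposition \ref{p-nklt} and (W2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro-cor}]
Apply Theorem \ref{t-main} after Stein factorisation. In (1), the only lc stratum not contained in $V=\Nklt(X,\Delta)$ is $X$. In (2), use the theorem for $\emptyset$ and, if $V\neq X$, for $V$. In (3), condition (b) is vacuous, and $H^0(X,\WI{V})=0$ for $V=\Nlc(X,\Delta)\neq\emptyset$.
\end{proof}

\begin{rem}\label{r-sharp}
Let $S$ be a $\PP^1$-bundle over an elliptic curve with a section $E$ of negative self-intersection. Put $X=S\times\PP^1$ and $D=E\times\PP^1$. Then $H^1(X,\WO{X})\neq0$.
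\begin{enumerate}
\item The pair $(X,D)$ is plt and $-(K_X+D)$ is nef and big. So bigness on the lc centres cannot be dropped from (b).
\item The divisor $-(K_X+(1+\epsilon)D)$ is ample for small $\epsilon>0$. So we cannot drop the condition $\Nlc(X,\Delta)\subset V$.
\item For $\PP^3$ with the union $V$ of the four coordinate planes as boundary, we have $H^3(\PP^3,\WI{V})\neq0$. So $f(\Nlc(X,\Delta))$ cannot be replaced by $f(V)$ in (b).
\end{enumerate}
\end{rem}

\section{Application to rational points over finite fields}

The passage to fibres follows \cite[Theorem 4.11]{NT}.

\begin{thm}\label{t-points}
In the situation of Theorem \ref{intro-main}, we have $H^i(X_z,\WI{V_z\subset X_z})=0$ for $i>0$ and every closed point $z\in Z$. If $k$ is finite, then
\[
\#X(k)-\#V(k)\equiv\#Z(k)-\#f(V)(k)\mod\#k.
\]
\end{thm}

\begin{proof}
For the first assertion we may assume that $Z$ is affine. For a closed subset $Z'\subset Z$, put $J(Z')=\WI{V\cup f^{-1}(Z')}$. We show that $R^if_*J(Z')=0$ for $i>0$, by induction on the number $r$ of equations defining $Z'$. The case $Z'=Z$ is trivial. If $Z'$ is the support of a principal divisor $B\geq0$, apply Theorem \ref{t-main} to $(X,\Delta+2f^*B)$ and $V\cup f^{-1}(Z')$. If $r\geq2$, write $Z'=Z''\cap B$, where $B$ is defined by one equation and $Z''$ by $r-1$. Then $Z''\cup B$ is also defined by $r-1$ equations, and we use the Mayer--Vietoris sequence \cite[Lemma 2.18]{NT}
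\[
0\to J(Z''\cup B)\to J(Z'')\oplus J(B)\to J(Z')\to0.
\]
The first assertion now follows from the exact sequence
\[
0\to J(\{z\})\to\WI{V}\to\WI{V_z\subset X_z}\to0.
\]

Let $k$ be finite and $z\in Z(k)$. The fibre $X_z$ is geometrically connected. If $z\in f(V)$, then $V_z\to X_z$ induces isomorphisms on all the groups $H^i(-,W\MO_\Q)$. If $z\notin f(V)$, the same is true of $X_z\to\operatorname{Spec}k$. By \cite[Proposition 6.9(i)]{BBE07}, the number $\#X_z(k)-\#V_z(k)$ is congruent modulo $\#k$ to $0$ in the first case and to $1$ in the second. Summing over $z\in Z(k)$ gives the congruence.
\end{proof}

\end{document}
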